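\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amsthm,mathrsfs,cite}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\pand}{p_{\text{and}}}
\newcommand{\pxor}{p_{\text{xor}}}
\newcommand{\pmaj}{p_{\text{maj}}}
\newcommand{\pthr}{p_{\text{thr}}}

\begin{document}

\title{Computing Linear Transformations with Unreliable Components: A Proof without Density Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the computation of a binary linear transformation by a circuit in which every gate is noisy. Yang, Grover and Kar showed that their scheme ENCODED-T, which interleaves additions with noisy LDPC decoding, keeps the bit error probability below a constant that does not depend on the size of the transformation. Their proof rests on a symmetry reduction and on density evolution for the noisy Gallager-B decoder. We prove the same theorem, for the same circuit and with the same constants, from two union bounds and one observation on walks in the Tanner graph. The proof takes less than a page and uses no earlier result. Because it never computes the distribution of a message, it also extends to correlated gate failures with adversarial outputs.
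\end{abstract}

\section{Introduction}
Lowering the energy spent in a logic gate tends to raise its probability of failure. In a long computation these failures add up, and a long enough unprotected inner product is no better than a coin toss. Von Neumann~\cite{vN} proposed to counter this by alternating computation with error correction, both carried out by noisy gates.

For binary linear transformations, Yang, Grover and Kar~\cite{YGK} realized this idea with low-density parity-check (LDPC) codes. Their scheme ENCODED-T encodes the rows of the matrix offline, adds them along a tree, and runs one noisy decoding iteration after each addition. Their main theorem~\cite[Theorem~1]{YGK} bounds the output bit error probability by an explicit constant, at a cost per output bit that is linear in the input length when the code rate is fixed.

How much machinery does this theorem need? The proof in~\cite{YGK} first reduces to the all-zero codeword by a symmetry theorem from~\cite{Var}. It then imports the density evolution recursion of~\cite{YCD}, modifies it for a different tie-breaking rule, and estimates the resulting binomial sums. The additions are analyzed separately, using Gallager's formula for the parity of independent bits~\cite{Gal}.

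In this paper, we show that all of these steps can be omitted. We compare each gate with its value in a fault-free run, and we treat an addition and the parity check that follows it as a single sum. One inequality then closes an induction over the tree. Sections~\ref{sec:model} and~\ref{sec:scheme} recall the model and the scheme. Section~\ref{sec:main} states the theorem and gives the complete proof. In Section~\ref{sec:corr}, we show that the same argument works when gate failures are correlated. The results of~\cite{YGK} on bit-flipping decoders, voltage scaling and lower bounds are not considered here.

\subsection{Related Work}
The circuit and the statement of Theorem~\ref{thm:main} are due to~\cite{YGK}, and we know of no other proof of that theorem. We keep from~\cite{YGK} the induction over the tree and the use of large girth to obtain independence, an idea that goes back to Gallager~\cite{Gal}. The numerical inequality that closes our induction is the one reached at the end of~\cite[Appendix~B]{YGK}; what changes is the route to it.

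The closest earlier arguments are those of Taylor~\cite{Tay1,Tay2} and of Hadjicostis and Verghese~\cite{HV}. Taylor introduced registers that hold one copy of a code bit for each of its parity checks, and his correction rule is a form of Gallager-B decoding (see~\cite{CV}). Hadjicostis and Verghese extended this construction to linear finite-state machines. These works bound the error of a noisy vote by a binomial coefficient times a power of a sum of error probabilities, and our inequality~\eqref{eq:maj} is of that kind. They study systems that run for longer than the girth allows, and so they also need an estimate of error propagation around cycles. No such estimate is needed here.

The failure model in Section~\ref{sec:corr} is a version of Pippenger's $\epsilon$-admissible model~\cite{Pip}. The method used there, summing over sets of faults that can cause an error, is standard in fault tolerance (see, e.g.,~\cite{AB}).

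\section{System Model and Problem Formulation}\label{sec:model}
\subsection{Circuit Model}
\begin{definition}[Independent failures]\label{def:ind}
Each AND, XOR and majority gate has at most $D$ inputs. It \emph{fails}, i.e., inverts its output, with probability $\pand$, $\pxor$ and $\pmaj$ respectively, independently of all other gates. A majority gate resolves a tie with its own independent random bit. Wires and registers are noiseless.
\end{definition}
This is Gate Model~I of~\cite{YGK}. Repeated uses of a physical gate fail independently, so we regard each use as a separate gate, or \emph{operation}.

\subsection{Problem Statement}
A binary $L\times K$ matrix $\mathbf{A}$ is known in advance and may be preprocessed without noise. On input $\mathbf{s}\in\mathbb{F}_2^L$, the circuit returns an estimate $\hat{\mathbf{r}}$ of $\mathbf{r}=\mathbf{s}\mathbf{A}$. The bit error probability $P_e^{\text{bit}}$ is the average of $\Pr(\hat r_k\ne r_k)$ over $k$ and $\mathbf{s}$. The number of operations divided by $K$ is denoted by $\mathscr{N}_{\text{per-bit}}$. We take $L\ge2$, as is implicit in~\cite{YGK}: for $L=1$ the scheme has no addition and no decoder.

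\subsection{Technical Preliminaries}
We use a $(d_v,d_c)$-regular LDPC code of length $N$, dimension $K$ and positive design rate ($d_c>d_v$), with a systematic generator matrix $\mathbf{G}$. Its Tanner graph has $E=d_vN$ edges $(v,c)$, each joining a variable node $v$ to a check node $c$. We write $\mathcal{N}(\cdot)$ for the set of neighbors of a node. The assumptions of~\cite{YGK} on the code are the following.
\begin{itemize}
\item \textbf{(A.1) Degrees:} $d_v\ge4$ and $d_v,d_c\le D$.
\item \textbf{(A.2) Girth:} with $\Delta=(d_v-1)(d_c-1)$, the girth $l_g$ of the Tanner graph satisfies
\[
l_g>\frac{2\log N}{\log\Delta}-2c_g,\quad
c_g=1-\frac{\log\frac{d_cd_v-d_c-d_v}{2d_c}}{\log\Delta}.
\]
\end{itemize}
All we need about $c_g$ is that $c_g\le1$. This is equivalent to $d_c(d_v-3)\ge d_v$, which holds because $d_c>d_v\ge4$.

\section{The ENCODED-T Scheme}\label{sec:scheme}
We write out~\cite[Algorithm~2]{YGK} gate by gate. The rows $\tilde{\mathbf{g}}_1,\dots,\tilde{\mathbf{g}}_L$ of $\mathbf{A}\mathbf{G}$ are codewords and are computed offline. The sum $\sum_l s_l\tilde{\mathbf{g}}_l=\mathbf{r}\mathbf{G}$ is formed along a rooted tree with leaves $1,\dots,L$, in which each node has at most $d_T$ children, $2\le d_T\le D$. The tree has height
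\[
h=\left\lceil\frac{\log L}{\log d_T}\right\rceil
\]
and $\lceil (L-1)/(d_T-1)\rceil$ non-leaf nodes.

Every tree node $u$ outputs one bit $y_u(v,c)$ for each edge $(v,c)$ of the Tanner graph. At leaf $l$, the bit $y_l(v,c)$ is produced by its own AND gate from $s_l$ and the $v$-th entry of $\tilde{\mathbf{g}}_l$. A non-leaf node $u$ uses three gates for each edge:
\begin{align}
a_u(v,c)&=\bigoplus_{w\text{ child of }u}y_w(v,c),\label{eq:add}\\
m_u(v,c)&=\bigoplus_{v'\in\mathcal{N}(c)\setminus\{v\}}a_u(v',c),\label{eq:check}\\
y_u(v,c)&=\operatorname*{maj}_{c'\in\mathcal{N}(v)\setminus\{c\}}m_u(v,c').\label{eq:var}
\end{align}
Here~\eqref{eq:add} is the addition, and~\eqref{eq:check} and~\eqref{eq:var} are one Gallager-B iteration. We call $m_u(v,c)$ a \emph{vote}, and we use the same symbol for a gate and for its output. Finally, for $1\le k\le K$, the estimate $\hat r_k$ is one of the $d_v$ bits $y_{\text{root}}(k,c)$, selected independently of the noise.

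\section{Main Result}\label{sec:main}
\begin{theorem}[{Error suppression in ENCODED-T, \cite[Theorem~1]{YGK}}]\label{thm:main}
Let the code satisfy (A.1) and (A.2), let $d=\lceil(d_v-1)/2\rceil$, and define
\begin{equation}\label{eq:thr}
\pthr=\left[\binom{d_v-1}{d}\,d_c^{\,d}\,d_T\,(d_T+1)^d\right]^{-\frac{1}{d-1}}.
\end{equation}
Suppose that
\begin{equation}\label{eq:noise}
\begin{gathered}
\pmaj\le\pthr,\qquad \pxor\le\frac{d_T+1}{d_c}\,\pthr,\\
\pand\le\frac{d_T+1}{d_T}\,\pthr,
\end{gathered}
\end{equation}
and that
\begin{equation}\label{eq:height}
\left\lceil\frac{\log L}{\log d_T}\right\rceil\le\frac{\log N}{2\log((d_v-1)(d_c-1))}.
\end{equation}
Then, for every input $\mathbf{s}$ and every $k$, ENCODED-T satisfies
\begin{equation}\label{eq:goal}
\Pr(\hat r_k\ne r_k)\le\pmaj+\frac{\pthr}{d_T}.
\end{equation}
In particular, $P_e^{\text{bit}}$ obeys the same bound. Moreover, for fixed degrees,
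\begin{equation}\label{eq:count}
\mathscr{N}_{\text{per-bit}}\le\frac{3E}{K}\left\lceil\frac{L-1}{d_T-1}\right\rceil+\frac{LE}{K}=\Theta\!\left(\frac{LN}{K}\right).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\mathbf{s}$. The \emph{cone} of a gate consists of that gate and all gates that feed it, directly or indirectly. The output of a gate depends only on the random bits in its cone, so gates with disjoint cones have independent outputs.

\begin{lemma}\label{lem:cone}
The votes that enter any one majority gate have pairwise disjoint cones.
\end{lemma}
\begin{proof}
By (A.2), \eqref{eq:height} and $c_g\le1$, we have $l_g>4h-2$.

Follow wires backwards from a vote $m_u(v,c)$. By~\eqref{eq:add}--\eqref{eq:var}, the edge labels change in the pattern $(v,c)$, $(v_1,c)$, $(v_1,c_1)$, $(v_2,c_1),\dots$, where $v,c,v_1,c_1,\dots$ is a walk in the Tanner graph that never immediately reverses a step. The check node changes only on passing through a majority gate, which happens at most $h-1$ times. Hence the check node of any gate in the cone is reached by such a walk in at most $2h-1$ steps.

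If the cones of $m_u(v,c)$ and $m_u(v,c')$ shared a gate, with $c\ne c'$, we would get two different such walks from $v$ to the same check node. This is impossible in a forest, so their union would contain a cycle. That cycle would have length at most $4h-2$, a contradiction.
\end{proof}

\subsubsection{Error probability analysis}
For a tree node $u$, let $\mathbf{x}^u$ be the sum of $s_l\tilde{\mathbf{g}}_l$ over the leaves $l$ of its subtree. This is a codeword, so its $v$-th entry $x^u_v$ is the XOR of the other entries in any check on $v$. In a fault-free run, every gate of $u$ with label $(v,c)$ therefore outputs $x^u_v$. Call a gate \emph{wrong} if it outputs the other value.

Put $q=(1+1/d_T)\pthr$. We show, by induction from the leaves, that every $y_u(v,c)$ is wrong with probability at most $q$. At a leaf this is the condition $\pand\le q$ in~\eqref{eq:noise}.

Let $u$ be a non-leaf node. By~\eqref{eq:add} and~\eqref{eq:check}, a vote at $u$ is a sum of at most $(d_c-1)d_T$ outputs of children, formed by $d_c$ XOR gates. It can be wrong only if one of these outputs is wrong or one of these gates fails. Since $d_c\pxor\le d_Tq$ by~\eqref{eq:noise},
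\begin{equation}\label{eq:vote}
\Pr(\text{vote is wrong})\le(d_c-1)d_Tq+d_c\pxor\le d_cd_Tq.
\end{equation}
A majority gate can be wrong only if it fails or some $d$ of its $d_v-1$ votes are wrong, since otherwise the correct votes form a strict majority. The votes are independent by Lemma~\ref{lem:cone}, so
\begin{equation}\label{eq:maj}
\begin{split}
\Pr(y_u(v,c)\text{ is wrong})&\le\pmaj+\binom{d_v-1}{d}(d_cd_Tq)^d\\
&=\pmaj+\frac{\pthr}{d_T}\le q.
\end{split}
\end{equation}
The equality is the definition~\eqref{eq:thr} of $\pthr$, and the last step is $\pmaj\le\pthr$. This completes the induction. At the root, $\mathbf{x}^{\text{root}}=\mathbf{r}\mathbf{G}$ begins with $\mathbf{r}$, so~\eqref{eq:maj} gives~\eqref{eq:goal}.

\subsubsection{Computational complexity analysis}
Each leaf has $E$ gates and each non-leaf node has $3E$. Summing over the tree, dividing by $K$ and using $E=d_vN$ gives~\eqref{eq:count}.
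\end{proof}

\begin{remark}
The girth is even, so the hypotheses give $l_g\ge4h$. A cycle-free decoding neighborhood of depth $2h$, as used in density evolution, is guaranteed only when $l_g>4h$. Lemma~\ref{lem:cone} covers the boundary case as well, because the copies of a code bit at a leaf come from different AND gates.
\end{remark}

\section{When Gate Failures Are Correlated}\label{sec:corr}
The proof above does not use the symmetry of the noise or the way ties are broken, and it uses independence only in~\eqref{eq:maj}. It therefore extends to the following model, in which $p_g$ denotes $\pand$, $\pxor$ or $\pmaj$ according to the type of the gate $g$.

\begin{definition}[Correlated failures]\label{def:corr}
For each input $\mathbf{s}$, the set $F$ of failed gates is random and satisfies
\[
\Pr(S\subseteq F)\le p(S):=\prod_{g\in S}p_g
\]
for every set $S$ of gates. An adversary who sees $\mathbf{s}$ and $F$ chooses the outputs of the failed gates and resolves all ties.
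\end{definition}

By the chain rule, this includes data-dependent failures in which each gate $g$ fails with conditional probability at most $p_g$, given everything computed before it.

\begin{theorem}[Error suppression under correlated failures]\label{thm:corr}
Theorem~\ref{thm:main} remains true when Definition~\ref{def:ind} is replaced by Definition~\ref{def:corr}.
\end{theorem}
\begin{proof}
Say that an event has \emph{cost at most $\kappa$ on a set $U$ of gates} if there is a fixed family $\mathcal{W}$ of subsets of $U$ such that $\sum_{S\in\mathcal{W}}p(S)\le\kappa$ and, whenever the event occurs, some $S\in\mathcal{W}$ is contained in $F$. By the union bound, such an event has probability at most $\kappa$, and any event that implies it has the same cost bound. Costs obey three rules.
\begin{itemize}
\item The failure of $g$ has cost at most $p_g$ on $\{g\}$.
\item Cost bounds add under unions of events: merge the families.
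\item Cost bounds on disjoint sets $U,U'$ multiply under intersections: take all sets $S\cup S'$ with $S\in\mathcal{W}$ and $S'\in\mathcal{W}'$, and note that $p(S\cup S')=p(S)p(S')$.
\end{itemize}
In the proof of Theorem~\ref{thm:main}, replace the probability that a gate is wrong by the cost of that event on the cone of the gate. The leaf case is the first rule. The bound~\eqref{eq:vote} uses the first two rules. The bound~\eqref{eq:maj} uses all three, with disjointness supplied by Lemma~\ref{lem:cone}. Hence each output of the root is wrong with cost, and so with probability, at most $\pmaj+\pthr/d_T$. The number of operations is unchanged.
\end{proof}

\section{Conclusions and Future Work}
The reliability of ENCODED-T follows from one structural fact, that the votes entering a majority gate share no gates, together with the two union bounds~\eqref{eq:vote} and~\eqref{eq:maj}. The same reasoning covers correlated failures with no loss in the constants.

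The simulations in~\cite{YGK} suggest that the scheme works well beyond the range~\eqref{eq:height}. That condition enters our proof only through Lemma~\ref{lem:cone}. It would be interesting to know how far it can be relaxed by counting the fault sets of Section~\ref{sec:corr} in cones that overlap.

\end{document}
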